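# Sharp conditions for Bayesian model selection consistency in high-dimensional generalized linear models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayesian variable selection in sparse generalized linear models (GLMs) is known to be consistent when the number $s_0$ of active covariates is a small power of the sample size $n$. Lee, Chae and Martin require $s_0^3\log p=o(n)$ for their empirical prior, and Li and Lu have reached $s_0^2\log p=o(n)$ with a different prior. We determine how far consistency extends for the empirical prior. For regular fixed designs, it holds if $s_0^2=o(n\log p)$ and the prior allows $o(n/\log p)$ variables, and it can fail once $s_0^2\gg n\log p$. For logistic and Poisson regression with Gaussian covariates and a signal of bounded norm, the beta-min condition of order $\sqrt{\log p/n}$ suffices by itself. This covers $s_0\asymp n/\log p$. For independent covariates and $s_0\log p=o(n)$, we find the exact information-theoretic constant in the beta-min condition and show that the posterior comes arbitrarily close to it. The main step shows that errors in the Laplace approximation, although possibly large, cancel in Bayes factors.

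## 1 Introduction

A GLM with canonical link describes independent responses $Y_1,\dots,Y_n$, with covariates $x_1,\dots,x_n\in\mathbb R^p$, by the density

$$p_\theta(y\mid x)=\exp\{y\,x^\top\theta-b(x^\top\theta)\}$$

with respect to a fixed base measure. We suppose that the true coefficient $\theta_0$ has a small support $S_0$, of size $s_0$. A posterior distribution is *model selection consistent* if the mass it gives to $S_0$ tends to one. Two quantities govern this property: $s_0$ and the smallest signal $\vartheta=\min_{j\in S_0}|\theta_{0,j}|$.

For Gaussian linear regression, marginal likelihoods are often explicit and the theory is mature (Castillo et al., 2015; Martin et al., 2017). For other GLMs, the usual route is a quadratic approximation of the log-likelihood (Barber and Drton, 2015; Tang and Martin, 2024). Lee, Chae and Martin (2024), henceforth LCM, refined this route for an empirical prior. In regular cases they need $s_0^3\log p=o(n)$ and $\vartheta^2\gtrsim\log p/n$.

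The closest later work is Li and Lu (2026), who treat outcome-independent priors and also noncanonical links. They obtain $s_0^2\log p=o(n)$ in a logistic benchmark. Their general fixed-design criterion for logistic and Poisson regression also asks for $s_0^3=o(n\log p)$. In contrast, when $\|\theta_0\|_2$ is bounded, the beta-min condition leaves room for $s_0$ of order $n/\log p$.

Our goal is to decide which part of this gap is real. We keep the prior and posterior of LCM and prove the following.

1. For regular fixed designs, the barrier is at $s_0^2\asymp n\log p$ (Corollary 4.3 and Theorem 4.4).
2. For Gaussian designs, $\vartheta\ge K\sqrt{\log p/n}$ is enough. No further condition is placed on $s_0$ or on the largest model allowed by the prior (Theorem 5.2).
3. For standard Gaussian designs with $s_0\log p=o(n)$, the exact threshold is $\sqrt{n\bar w}\,\vartheta=\sqrt{2\log p}+\sqrt{2\log s_0}$, where $\bar w=\mathbb E\,b''(x_1^\top\theta_0)$ (Theorems 5.3 and 5.4).

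The results include the untempered posterior and require a much weaker model size penalty than LCM.

Section 2 fixes notation, and Section 3 describes the prior and posterior. Sections 4 and 5 treat fixed and random designs, and Section 6 discusses what remains open. Proofs are in the Appendix.

## 2 Setup

### 2.1 Notation

Limits are taken as $n\to\infty$, with $\log n=O(\log p)$ and $s_0\ge1$. "With high probability" (whp) means with probability tending to one. Constants $C,c>0$ may change from line to line and depend only on the constants in the assumptions. The Euclidean norm is $\|\cdot\|$.

For a model $S\subset[p]$, write

$$S^+=S\cup S_0,\quad T=S\setminus S_0,\quad M=S_0\setminus S,\quad t=|T|,\quad m=|M|,\quad k=t+m.$$

The design matrix is $X$. The column space of $X_S$ is $V_S\subset\mathbb R^n$, and $V_0=V_{S_0}$.

### 2.2 Generalized linear models

We assume that $b\in C^4(\mathbb R)$ satisfies

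$$b''>0,\qquad |b'''|\le b'',\qquad |b''''|\le b''. \tag{2.1}$$

This holds for Gaussian, logistic and Poisson regression. Put $\eta_0=X\theta_0$, $w_i=b''(\eta_{0,i})$, $\xi=Y-b'(\eta_0)$ and $\|u\|_w^2=\sum_iw_iu_i^2$.

Let $L$ be the log-likelihood, let $\hat\theta_S\in\mathbb R^p$ be the maximum likelihood estimator (MLE) in model $S$, and let $\hat\eta_S=X\hat\theta_S$. For $S=S_0$ we drop the subscript, and set $\hat w_i=b''(\hat\eta_i)$ and $\hat\xi=Y-b'(\hat\eta)$. Define

$$d_\eta(u)=b(\eta+u)-b(\eta)-b'(\eta)u,\qquad D(u)=\sum_id_{\hat\eta_i}(u_i),\qquad D_S=D(\hat\eta_S-\hat\eta).$$

Then

$$L(\hat\theta+\Delta)-L(\hat\theta)=\hat\xi^\top X\Delta-D(X\Delta),\qquad \hat\xi\perp V_0. \tag{2.2}$$

Working at the oracle MLE is familiar from penalized likelihood theory (Fan and Lv, 2011). Here it makes approximation errors proportional to $D_S$ rather than to $s_0\log p$.

### 2.3 Design matrix

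With suprema over nonzero $u\in V_{S^+}$, let

$$\zeta_S=\sup\frac{\|u\|_\infty}{\|u\|_w},\qquad \tau_S=\sup\frac{\sum_iw_i|u_i|^3}{\|u\|_w^3},\qquad \varrho_S=\zeta_S^2\vee|S^+|\tau_S^2. \tag{2.3}$$

Also let $N=\sum_i(w_i^{-1}+w_i^{-2})$.

Let $s_{\max}$ be the largest model size allowed by the prior. We call a design *regular* if its entries and $\|\eta_0\|_\infty$ are bounded, and

$$\|X\Delta\|^2\ge cn\|\Delta\|^2,\qquad \|X\Delta\|_3^3\le Cn\|\Delta\|^3$$

for all $2s_{\max}$-sparse $\Delta$. In that case $\tau_S\lesssim n^{-1/2}$, $\varrho_S\lesssim|S^+|/n$ and $N\asymp n$.

## 3 Prior and posterior distributions

### 3.1 The prior

As in LCM, model $S$ has prior mass $\pi_n(S)=f_n(|S|)\binom p{|S|}^{-1}$. Here $f_n$ is supported on $\{0,\dots,s_{\max}\}$, with $s_0\le s_{\max}\le n\wedge p$. Given $S$, the coefficients have the normal density $g_S$ with mean $\hat\theta_S$ and precision $\lambda X_S^\top\mathrm{diag}\{b''(\hat\eta_S)\}X_S$. Models without a unique MLE have no such density and are discarded.

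Fix a likelihood power $\alpha\in(0,1]$. We use two conditions.

**(P1)** For some constants $a,A>0$, we have $p^{-A}\le\lambda\le A$ and $p^{-A}\le f_n(j)/f_n(j-1)\le p^{-a}$ for $1\le j\le s_{\max}$.

**(P2)** For some constants $0<\kappa\le\kappa'$, the numbers

$$\varpi_j=s_0\,\frac{f_n(j)}{f_n(j-1)}\,(1+\alpha/\lambda)^{-1/2}$$

satisfy $\varpi_j\le p^{-\kappa}$ for $s_0<j\le s_{\max}$ and $\varpi_j\ge p^{-\kappa'}$ for $j\le s_0$.

Under (P1), some $\kappa'$ always works. In the notation of LCM, (P2) holds if $A_4+A_7/2\ge\log_ps_0+\delta$ for a fixed $\delta>0$. Their condition has the additional term $16\alpha C_{\rm dev}$, which they identify as an obstacle to justifying the small penalties used in practice.

### 3.2 The (fractional) posterior

The posterior on models is $\pi^n_\alpha(S)\propto\pi_n(S)\mathcal M(S)$, where $\mathcal M(S)=\int e^{\alpha L}g_S$. Define the *Laplace error* $R_S$ by

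$$\mathcal M(S)=e^{\alpha L(\hat\theta_S)}(1+\alpha/\lambda)^{-|S|/2}e^{R_S}. \tag{3.1}$$

## 4 Model selection consistency

In this section $X$ is fixed. Let $\mathcal S$ be a nonrandom collection of models containing $S_0$, and suppose that

$$\phi^2=\min_{S\in\mathcal S}\lambda_{\min}\{n^{-1}X_{S^+}^\top\mathrm{diag}(w)X_{S^+}\}>0.$$

### 4.1 Laplace approximation

Selection does not require $R_S\to0$. An error of $o(\log p)$ for each changed variable is harmless, and the following condition ensures this.

**(B1)** Uniformly over $S\in\mathcal S$, we have $\varrho_S\log p\to0$ and $\varrho_Ss_0=o\{(1+t)\log p\}$.

**Theorem 4.1 (Laplace approximation).** *Assume (P1) and (B1), and fix $\epsilon,K_0>0$. Whp, $R_{S_0}\ge-C\varrho_{S_0}s_0$, and*

$$R_S\le\epsilon D_S+C_\epsilon(1+\varrho_S|S^+|)$$

*for all $S\in\mathcal S$ with $D_S\le K_0|S^+|\log p$.*

For regular designs the last term has order $1+|S^+|^2/n$. This scale is known for a single Laplace integral (Katsevich, 2024).

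### 4.2 Selection consistency

One more condition controls the tails of the score.

**(B2)** Uniformly over $S\in\mathcal S$, we have $(\zeta_S\wedge N\tau_S^3)^2\,t\log p\to0$.

**Theorem 4.2 (Selection consistency).** *Assume (P1), (P2), (B1) and (B2). There is a constant $K$ such that $\vartheta\ge K\phi^{-1}\sqrt{\log p/n}$ implies*

$$\sum_{S\in\mathcal S\setminus\{S_0\}}\pi_\alpha^n(S)/\pi_\alpha^n(S_0)\to0\quad\text{in probability.}$$

For families satisfying (2.1), this contains Theorem 5.4 of LCM. Take $\mathcal S$ to be the collection on which their contraction theorem concentrates the posterior. Their (A3) gives $\zeta_S^2s_0\log p\to0$, and their (A4)–(A5) give $\tau_S^2s_0^3\log p\to0$. These imply (B1) and (B2). Their (A7) implies our beta-min condition, and their (A6) is not needed.

Taking all models of size at most $s_{\max}$ gives the following.

**Corollary 4.3.** *Suppose that the design is regular, that (P1) and (P2) hold, and that*

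$$s_{\max}\log p=o(n),\qquad s_0^2=o(n\log p),\qquad\vartheta\ge K\sqrt{\log p/n}$$

*for a large constant $K$. Then $\mathbb E\,\pi_\alpha^n(S_0)\to1$.*

### 4.3 Sharpness of the sparsity condition

**Theorem 4.4 (Inconsistency).** *Let $n$ be even, $p=n^2$ and $s_{\max}=2s_0$. Suppose that $s_0\le n^{3/5}$ and $s_0^2/(n\log p)\to\infty$. There is a Poisson regression with a regular design and $\vartheta=n^{-2/5}$ such that $\mathbb E\,\pi_\alpha^n(S_0)\to0$ for every $\alpha\in(0,1]$ and every prior satisfying (P1).*

The cause is the second-order bias of the MLE, known to matter when the squared dimension exceeds $n$ (Portnoy, 1988). In the example, the oracle residuals sum to about $-s_0/2$. The posterior responds by adding an intercept whose true value is zero.

## 5 Logistic and Poisson regression with random design

We now consider the examples of LCM.

**(G)** The model is logistic or Poisson, and the $x_i$ are i.i.d. $\mathcal N(0,\Sigma)$. For a constant $\Lambda$, the eigenvalues of $\Sigma$ lie in $[\Lambda^{-1},\Lambda]$ and $\|\theta_0\|\le\Lambda$.

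### 5.1 Cancellation of Laplace errors

When $s_0^2\gg n\log p$, bounds on individual Laplace errors are too weak. We bound their differences instead.

**Theorem 5.1.** *Assume (G), (P1) and $\vartheta^2\ge\log p/(\Lambda n)$. For every $\epsilon>0$ there is $c_*>0$ such that, if $s_0\log p\le c_*n$, then whp*

$$R_S-R_{S_0}\le\epsilon(D_S+k\log p)\quad\text{for all }S\text{ with }D_S+t\log p\le c_*n.$$

### 5.2 Consistency over the whole sparsity range

**Theorem 5.2.** *Assume (G), (P1) and (P2). There is a constant $K$ such that*

$$\vartheta\ge K\sqrt{\log p/n}\quad\Longrightarrow\quad\mathbb E\,\pi_\alpha^n(S_0)\to1.$$

Since $s_0\vartheta^2\le\Lambda^2$, the hypothesis forces $s_0\log p\le\Lambda^2n/K^2$. Nothing more is asked of $s_0$, and $s_{\max}=n\wedge p$ is allowed.

By comparison, the logistic corollary of LCM needs $s_0^3\log p$, $(s_0\log p)^2$ and $(s_{\max}\log p)^{3/2}$ all to be $o(n)$. It also needs $\vartheta^2\gtrsim(s_0\wedge n^\delta)\log p/n$ for some $\delta>0$. Their Poisson conditions are stronger.

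### 5.3 The exact threshold

Let $\bar w=\mathbb E\,b''(x_1^\top\theta_0)$.

**Theorem 5.3 (Upper bound).** *Assume (G) with $\Sigma=I$, (P1), (P2) and $s_0\log p=o(n)$. If, for a fixed $\epsilon_0>0$,*

$$\sqrt{n\bar w}\,\vartheta\ge(1+\epsilon_0)\Big\{\alpha^{-1}\sqrt{2(1+\kappa')\log p}+\sqrt{2\log s_0}\Big\},$$

*then $\mathbb E\,\pi_\alpha^n(S_0)\to1$.*

**Theorem 5.4 (Lower bound).** *Assume (G) with $\Sigma=I$, $\log p=o(n)$ and $2\le s_0\le p/2$. For $0<\sqrt{s_0}\,\vartheta\le r\le\Lambda$, let $\Theta$ consist of the vectors of norm $r$ with exactly $s_0$ nonzero entries, each at least $\vartheta$ in absolute value. If, for a fixed $\epsilon_0>0$,*

$$\sqrt{n\bar w}\,\vartheta\le(1-\epsilon_0)\big(\sqrt{2\log p}+\sqrt{2\log s_0}\big),$$

*then $\inf_{\hat S}\sup_{\theta_0\in\Theta}\mathbb P(\hat S\ne S_0)\to1$, where the infimum is over all selectors.*

To match the bounds, take $\alpha=1$, a constant $\lambda$, and $\pi_n(S)\propto p^{-(1+\kappa)|S|}$. For every $s_0\le p/2$, (P1) and (P2) hold with $\kappa'=2\kappa$. With $\kappa$ small, the posterior is therefore within any prescribed factor $1+\epsilon$ of the optimal threshold, without knowing $s_0$ or $\bar w$. The threshold has the same form as in the Gaussian sequence model (Butucea et al., 2018).

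## 6 Discussion

The cubic sparsity condition comes from the method of proof. The quadratic one is a real limit for this posterior on general regular designs. It disappears for Gaussian designs because each inactive covariate is a linear function of the active ones plus independent noise.

Three questions remain open here. Section 5, like the examples of LCM, assumes that $\|\theta_0\|$ is bounded. The exact constant is not determined when $s_0\log p\asymp n$. Finally, Theorem 4.4 concerns this posterior only, and a bias-corrected procedure might do better.

## References

- Bach, F. (2010). Self-concordant analysis for logistic regression. *Electron. J. Stat.* 4.
- Bakry, D., Gentil, I. and Ledoux, M. (2014). *Analysis and Geometry of Markov Diffusion Operators.* Springer.
- Barber, R. F. and Drton, M. (2015). High-dimensional Ising model selection with Bayesian information criteria. *Electron. J. Stat.* 9.
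- Bobkov, S. and Ledoux, M. (2000). From Brunn–Minkowski to Brascamp–Lieb and to logarithmic Sobolev inequalities. *Geom. Funct. Anal.* 10.
- Butucea, C., Ndaoud, M., Stepanova, N. and Tsybakov, A. (2018). Variable selection with Hamming loss. *Ann. Statist.* 46.
- Castillo, I., Schmidt-Hieber, J. and van der Vaart, A. (2015). Bayesian linear regression with sparse priors. *Ann. Statist.* 43.
- Chardon, H., Pathak, R. and Zhivotovskiy, N. (2026). Beyond modern asymptotics for log-likelihood ratios in logistic regression. arXiv:2608.02507.
- Cordero-Erausquin, D. (2017). Transport inequalities for log-concave measures, quantitative forms and applications. *Canad. J. Math.* 69. arXiv:1504.06147.
- El Karoui, N., Bean, D., Bickel, P., Lim, C. and Yu, B. (2013). On robust regression with high-dimensional predictors. *PNAS* 110.
- Fan, J. and Lv, J. (2011). Nonconcave penalized likelihood with NP-dimensionality. *IEEE Trans. Inform. Theory* 57.
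- Katsevich, A. (2024). The Laplace asymptotic expansion in high dimensions. arXiv:2406.12706.
- Lee, J., Chae, M. and Martin, R. (2024). Advances in Bayesian model selection consistency for high-dimensional generalized linear models. arXiv:2408.04359.
- Li, H. and Lu, X. (2026). Bernstein–von Mises theorem for sparse generalized linear models. arXiv:2605.27137.
- Martin, R., Mess, R. and Walker, S. (2017). Empirical Bayes posterior concentration in sparse high-dimensional linear models. *Bernoulli* 23.
- Portnoy, S. (1988). Asymptotic behavior of likelihood methods for exponential families when the number of parameters tends to infinity. *Ann. Statist.* 16.
- Sur, P., Chen, Y. and Candès, E. (2019). The likelihood ratio test in high-dimensional logistic regression is asymptotically a rescaled chi-square. *Probab. Theory Related Fields* 175.
- Tang, Y. and Martin, R. (2024). Empirical Bayes inference in sparse high-dimensional generalized linear models. *Electron. J. Stat.* 18.
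- Zhao, Q., Sur, P. and Candès, E. (2022). The asymptotic distribution of the MLE in high-dimensional logistic models: arbitrary covariance. *Bernoulli* 28.

## Appendix A. Preliminaries

Write $s=s_0$ and $\beta=\alpha+\lambda$. We may assume $\kappa\le1$. The symbol $\mathsf E$ denotes an average over auxiliary variables with the data held fixed.

### A.1 Basic inequalities

Let $w=b''(\eta)$. Integrating (2.1), as in Bach (2010), gives $e^{-|u|}w\le b''(\eta+u)\le e^{|u|}w$ and

$$d_\eta(u)\ge w\max\Big\{\frac{u^2}2-\frac{|u|^3}6,\ \frac{u^2\wedge|u|}3\Big\},\qquad d_\eta(u)\le \frac w2(u^2+|u|^3)\ \text{ for }|u|\le1, \tag{A.1}$$

$$|b'(\eta+u)-b'(\eta)-wu|\le d_\eta(u),\qquad|b''(\eta+u)-w-b'''(\eta)u|\le d_\eta(u). \tag{A.2}$$

Given $X$, we have $\log\mathbb Ee^{u\xi_i}=d_{\eta_{0,i}}(u)$. By Hölder's inequality, $\sum w_i|u_iv_iy_i|\le\tau_S\|u\|_w\|v\|_w\|y\|_w$ on $V_{S^+}$.

Put $H_\eta(u)=\alpha d_\eta(u)+\lambda b''(\eta)u^2/2$. Let $\det_V(w)$ be the determinant of the form $\sum w_iu_i^2$ on a Euclidean subspace $V\subset\mathbb R^n$. By (3.1),

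$$R_S=\log Z_S+\tfrac12\log\det\nolimits_{V_S}\{b''(\hat\eta_S)\}+\tfrac{|S|}2\log\tfrac\beta{2\pi},\qquad Z_S=\int_{V_S}e^{-\sum_iH_{\hat\eta_{S,i}}(u_i)}du. \tag{A.3}$$

Suppose that $H\ge0$ is convex in dimension $d$, that $H(0)=0$, and that $H\ge4d$ on the boundary of a centred ball $\mathcal K$. Then

$$\int e^{-H}\le2\int_{\mathcal K}e^{-H}. \tag{A.4}$$

Indeed, $H(u)\ge2d+H(u/2)$ outside $\mathcal K$, and $2^de^{-2d}\le1/2$.

We use standard facts about a probability measure $\mu\propto e^{-U}$ on a convex set, with $\nabla^2U\succeq\gamma I$ (Bakry et al., 2014):

- A 1-Lipschitz function is sub-Gaussian about its mean with variance proxy $1/\gamma$.
- The mean squared distance to the mode is at most $d/\gamma$.
- $W_2^2(\nu,\mu)\le2\gamma^{-1}\mathrm{KL}(\nu\|\mu)\le\gamma^{-2}\mathsf E_\nu\|\nabla\log(d\nu/d\mu)\|^2$.

We also use an inequality of Bobkov and Ledoux (2000), in the form of Cordero-Erausquin (2017, Proposition 1 of the arXiv version). If $U$ is $C^1$ and convex on the whole space, then any absolutely continuous $\nu$ admits a coupling $x\sim\mu$, $x'\sim\nu$ with

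$$\mathsf E\{U(x')-U(x)-\nabla U(x)^\top(x'-x)\}\le\mathrm{KL}(\nu\|\mu).$$

For $\nu\propto e^{-\tilde U}$, this rearranges to

$$\log\int e^{-\tilde U}-\log\int e^{-U}\le\mathsf E\{U(x)+\nabla U(x)^\top(x'-x)-\tilde U(x')\}. \tag{A.5}$$

### A.2 Summation over models

**Lemma A.1.** *Assume (P1) and (P2). Fix $0<\epsilon\le\kappa/4$ and a sufficiently large $K_0=K_0(\epsilon)$. Suppose that $R_{S_0}\ge-s\log p$, and that there are $G_T,\gamma_j\ge0$, with $G_\varnothing=0$, such that the following hold for the models in $\mathcal S$.*

1. *$\sum_{|T|=t}e^{G_T}\le\binom{p-s}tp^{\kappa t/4}$ for every $t$.*
2. *If $\Delta$ is supported on $S^+$ and $D(X\Delta)\le K_0|S^+|\log p$, then*
$$\hat\xi^\top X\Delta-(1-\epsilon)D(X\Delta)\le G_T-\sum_{j\in S_0}\gamma_j\Delta_j^2.$$
3. *If $D_S\le K_0|S^+|\log p$, then $R_S-R_{S_0}\le\alpha\epsilon(D_S+k\log p)$.*

*If $Q=p^{1+\kappa'+\epsilon}\sum_{j\in S_0}e^{-\alpha\gamma_j\hat\theta_j^2}\to0$, then $\sum_{S\in\mathcal S\setminus\{S_0\}}\pi^n_\alpha(S)/\pi^n_\alpha(S_0)\to0$.*

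*Proof.* We have $\binom ps/\binom p{s+t}\le(2s)^t/\binom{p-s}t$ and $\binom p{s+t}/\binom p{s+t-m}\le(ep/s)^m$. Hence (P2) gives

$$\frac{\pi_n(S)}{\pi_n(S_0)}(1+\alpha/\lambda)^{-(t-m)/2}\le\binom{p-s}t^{-1}(2p^{-\kappa})^t(ep^{1+\kappa'})^m.$$

Suppose that $D_S\le K_0|S^+|\log p$. By (2.2) and conditions 2 and 3, the remaining factor of the posterior odds is at most

$$p^{\epsilon k}\exp\Big(G_T-\alpha\sum_{j\in M}\gamma_j\hat\theta_j^2\Big).$$

The sum over $(T,M)\ne(\varnothing,\varnothing)$ is therefore at most $e^{eQ}\sum_{t\ge0}(2p^{-\kappa/2})^t-1\to0$.

For the other models, apply condition 2 at the point between $\hat\theta$ and $\hat\theta_S$ where $D=K_0|S^+|\log p$. Since $G_T\le2t\log p$, concavity gives $L(\hat\theta_S)-L(\hat\theta)\le(2-\epsilon K_0)|S^+|\log p$. Also $\mathcal M(S)\le e^{\alpha L(\hat\theta_S)}$. For large $K_0$ the odds are thus at most $p^{-3(s+t)}$, and there are at most $2^sp^t$ models with a given $t$. ∎

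**Lemma A.2.** *Let $x_t=\sqrt{6t\log p}$. Suppose that $\chi_T\ge0$ and $\mathbb P(\chi_T>x)\le C_\epsilon^te^{-(1-\epsilon)x^2/2}$ for $0\le x\le x_t$. If $\epsilon$ is small, then whp $\chi_T\le x_t$ for all $T\neq\varnothing$, and $G_T=\chi_T^2/2+C\epsilon t\log p$ satisfies condition 1.*

*Proof.* The first claim is a union bound. Integrating the tail gives $\mathbb E[e^{(1-2\epsilon)\chi_T^2/2};\chi_T\le x_t]\le (C'_\epsilon)^t$. By Markov's inequality, whp $\sum_{|T|=t}e^{(1-2\epsilon)\chi_T^2/2}\le\binom{p-s}tp^{\epsilon t}$ for all $t$. Finally, $e^{\epsilon\chi_T^2}\le p^{6\epsilon t}$. ∎

## Appendix B. Proofs for Section 4

**Lemma B.1.** *Let $V\ni\eta_0$ have dimension $d$ and constants $\zeta,\tau$ as in (2.3). Suppose that $\zeta^2\log p$, $\tau^2d$ and $\zeta\tau d$ tend to zero. Let $u^*$ be the $\|\cdot\|_w$-projection of $(\xi_i/w_i)$ on $V$. Whp the maximum likelihood fit $\eta_0+\hat u$ in $V$ exists, and*

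$$\|\hat u-u^*\|_w=O_P(\tau d),\qquad\|\hat u\|_w^2=O_P(d),\qquad\|\hat u\|_\infty=o_P(1).$$

*Proof.* For $z\in V$ with $\|z\|_w=1$, Chernoff's bound and (A.1) give

$$\mathbb P(|z^\top\xi|>2x)\le2e^{-x^2},\qquad0<x\le1/\zeta. \tag{B.1}$$

Hence $\|u^*\|_\infty\le C\zeta\sqrt{\log p}$ whp. Also $\mathbb E\|u^*\|_w^2=d$.

By (A.2), the score at $\eta_0+u^*$ in a direction $y\in V$ is at most $\tau\|u^*\|_w^2\|y\|_w$. On the sphere $\|y\|_w=8\tau\|u^*\|_w^2$ we have $\|y\|_\infty=o_P(1)$. The log-likelihood increment there is thus at most $\tau\|u^*\|_w^2\|y\|_w-\|y\|_w^2/4<0$. By concavity, the maximum lies inside the sphere. ∎

**Lemma B.2.** *Let $H(u)=\sum H_i(u_i)$, where each $H_i$ satisfies (2.1), $H_i(0)=H_i'(0)=0$ and $H_i''(0)=a_i$. Let $V$ have dimension $d$ and constants $\zeta\le1$ and $\tau$ for the weights $a_i$. Put*

$$R=\log\int_Ve^{-H}-\log\int_Ve^{-\|u\|_a^2/2}.$$

*Then $R\ge-C\zeta^2d$. If $\tau^2d\le1/9$, then also $R\le\log2+C(\zeta^2d+\tau^2d^2)$.*

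*Proof.* Let $u$ be standard normal on $(V,\|\cdot\|_a)$. Then $\mathsf Eu_i^2\le\zeta^2$ and $\sum a_i\mathsf Eu_i^2=d$. Jensen's inequality and symmetry give $R\ge-\sum a_i\mathsf E(u_i^4e^{|u_i|})\ge-C\zeta^2d$.

By (A.1), inequality (A.4) applies to $\mathcal K=\{\|u\|_a^2\le16d\}$. If $H(u)\ge\|u\|_a^2/2-f(u)$, concentration for the normal law conditioned on $\mathcal K$ gives

$$R\le\log2+\mathsf E(f\mid\mathcal K)+\tfrac12\mathrm{Lip}_{\mathcal K}(f)^2. \tag{B.2}$$

We may take $f=\sum_i\{-H_i'''(0)u_i^3/6+a_i(u_i^4\wedge|u_i|^3)/3\}$, by Taylor's theorem for $|u_i|\le1$ and by (A.1) otherwise. The odd part has mean zero, so $\mathsf E(f\mid\mathcal K)\le2\zeta^2d$. The $i$th summand has derivative at most $2a_iu_i^2$ in absolute value, so $\mathrm{Lip}_{\mathcal K}(f)\le32\tau d$. ∎

**Proof of Theorem 4.1.** By (B1), Lemma B.1 applies to $V_0$. Hence $\hat w_i/w_i\to1$ uniformly, in probability, and Lemma B.2 gives the bound on $R_{S_0}$. Since $\tau_S^2|S^+|\log p\to0$, (A.1) and convexity give

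$$D(y)\ge\{1-o_P(1)\}\|y\|_w^2/2\quad\text{if }y\in V_{S^+}\text{ and }D(y)\le K_0|S^+|\log p. \tag{B.3}$$

Let $\delta=\hat\eta_S-\hat\eta$, $w'=b''(\hat\eta_S)$ and $\tilde w_i=w_i'\wedge\hat w_i$. Since $\tilde w_i\ge\hat w_i(1-|\delta_i|)$ and $\tau_S\|\delta\|_w\to0$, we have $\|u\|_{\tilde w}^2\ge\|u\|_w^2/2$ on $V_{S^+}$.

Replace $H_{\hat\eta_{S,i}}$ by the smaller function $(\tilde w_i/w_i')H_{\hat\eta_{S,i}}$ and apply Lemma B.2. This gives

$$R_S\le\log2+C\varrho_S|S^+|+\tfrac12\log\{\det\nolimits_{V_S}(w')/\det\nolimits_{V_S}(\tilde w)\}.$$

Let $(z_j)$ be a $\tilde w$-orthonormal basis of $V_S$. By concavity of $\log\det$ and (A.2), the last logarithm is at most

$$\sum_{i,j}\{\hat w_i|\delta_i|+d_{\hat\eta_i}(\delta_i)\}z_{j,i}^2\le C\tau_S|S|\sqrt{D_S}+2\zeta_S^2D_S\le\epsilon D_S+C_\epsilon\varrho_S|S^+|.\qquad∎$$

**Proof of Theorem 4.2.** We verify Lemma A.1 for a small $\epsilon$. Theorem 4.1 and (B1) give condition 3 and the bound on $R_{S_0}$.

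We project the score as in Barber and Drton (2015). Take an $\epsilon$-net, of size at most $(3/\epsilon)^t$, of the unit sphere in the $w$-orthogonal complement of $V_0$ in $V_{S^+}$. For a net point $z$, set $z_i^\flat=z_i1\{|z_i|\le1/x_t\}$, and let $\chi_T=\max_z(\xi^\top z^\flat)_+$. For $0\le x\le x_t$, (A.1) gives

$$\log\mathbb Ee^{x\xi^\top z^\flat}\le(1+\tau_Sx_t)x^2/2,$$

so Lemma A.2 applies.

If $\zeta_Sx_t\le1$, then $z=z^\flat$. In general, Hölder's inequality gives

$$|\xi^\top(z-z^\flat)|\le x_t^{5/4}\sum_i|\xi_i||z_i|^{9/4}\le x_t\Big(x_t\tau_S^3\sum_i\xi_i^4w_i^{-3}\Big)^{1/4}.$$

Since $\mathbb E\xi_i^4\le w_i+3w_i^2$, (B2) shows that $\xi^\top(z-z^\flat)=o_P(x_t)$ uniformly.

For $y\in V_{S^+}$, let $y_1$ be its component $w$-orthogonal to $V_0$. By (2.2) and (A.2),

$$\hat\xi^\top y=\hat\xi^\top y_1\le\xi^\top y_1+\tau_S\|\hat u\|_w^2\|y_1\|_w\le\frac{\chi_T+o_P(x_t)}{1-\epsilon}\|y\|_w.$$

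The last step uses $\tau_S^2s^2\le\varrho_Ss=o(t\log p)$ for $t\ge1$. For $t=0$ the left side vanishes. Combining this with (B.3) and completing the square gives condition 2, with $G_T$ as in Lemma A.2 and $\gamma_j=\epsilon n\phi^2/2$.

Finally, each coefficient is a linear functional on $(V_0,\|\cdot\|_w)$ of norm at most $(\sqrt n\phi)^{-1}$. By (B.1), Lemma B.1 and $\tau_{S_0}s=o(\sqrt{\log p})$, whp $\|\hat\theta-\theta_0\|_\infty\le C\phi^{-1}\sqrt{\log p/n}$. Thus $Q\to0$ for large $K$. ∎

**Proof of Theorem 4.4.** *The design.* Let $E$ be an $(n/2)\times(p-1)$ matrix of independent signs, and put

$$X=\begin{pmatrix}E&\mathbf 1\\-E&\mathbf 1\end{pmatrix},\qquad\theta_{0,j}=n^{-2/5}1\{j\le s\}.$$

Whp $\|\eta_0\|_\infty=o(1)$, and $\|X\Delta\|^2=\{1+o(1)\}n\|\Delta\|^2$ uniformly over $4s$-sparse $\Delta$. For a unit vector $\Delta$, the map $E\mapsto\|E\Delta\|_3$ is convex and 1-Lipschitz, with mean $O(n^{1/3})$. Since $s\log p=o(n^{2/3})$, Talagrand's concentration inequality and a net give the cubic bound in Section 2.3.

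Fix such an $E$ and let $S=S_0\cup\{p\}$. Lemma B.1 applies to $V_0$ and to $V_S$. In both models, all fitted weights are $1+o_P(1)$ and all leverages are $\{1+o_P(1)\}s/n$.

*The likelihood ratio.* In $V_0$, the quadratic form $\|u^*\|_w^2$ has mean $s$ and variance $O(s)$. Hence $\|\hat u\|_w^2=s+o_P(s)$. Since $\mathbf 1\perp V_0$,

$$\mathbf 1^\top\hat\xi=\sum_i(\xi_i-w_iu_i^*)-\sum_i(w_i-1)(\hat u_i-u_i^*)-\sum_iw_i(e^{\hat u_i}-1-\hat u_i).$$

The three sums are $O_P(\sqrt n)$, $o_P(s)$ and $s/2+o_P(s)$. Taking the intercept equal to $-s/(2n)$ in (2.2) gives

$$L(\hat\theta_S)-L(\hat\theta)\ge\{1-o_P(1)\}s^2/(8n).$$

*The Laplace errors.* Put $r_n=\alpha s^2/(8\beta^2n)$. Jensen's inequality, as in Lemma B.2, gives $R_S\ge-\{1+o_P(1)\}r_n$. For $S_0$, apply (B.2) with

$$f(u)=-\alpha\sum_i\hat w_i\{u_i^3/6+e^{-\epsilon}(|u_i|\wedge\epsilon)^4/24\}.$$

This choice is valid because $e^u-1-u-u^2/2-u^3/6$ increases as $u$ moves away from zero. As $\mathcal K^c$ has normal probability at most $e^{-s}$, we get $\mathsf E(f\mid\mathcal K)=-\{e^{-\epsilon}+o_P(1)\}r_n$. Since $\sum u_i^3=0$ on $V_0$, we also get $\mathrm{Lip}_{\mathcal K}(f)\le\{C\epsilon+o_P(1)\}s/\sqrt n$.

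Letting $\epsilon\downarrow0$ yields $R_S-R_{S_0}\ge-o_P(s^2/n)$. Therefore

$$\log\{\pi^n_\alpha(S)/\pi^n_\alpha(S_0)\}\ge\{\alpha/8-o_P(1)\}s^2/n-C\log p\to\infty.\qquad∎$$

## Appendix C. The true model under random design

We work under the hypotheses of Theorem 5.1. Put

$$\ell=\log n,\qquad h=(s+\ell)/n,\qquad\omega=\sqrt{h\ell},\qquad\|y\|_{-i}^2=\sum_{l\ne i}w_ly_l^2.$$

For large $n$ we have $\omega^2\le Cc_*$, so $\omega$ may be taken as small as needed. The constants $C,c$ do not depend on $c_*$.

### C.1 Design estimates

**Lemma C.1.** *There is $c_0>0$ such that the following hold whp.*

*(a) $\sum w_i^4\le Cn$, $w_*:=1\vee\max w_i\le e^{C\sqrt\ell}$, $\xi_i^2\le C\ell(w_i+\ell)$ for all $i$, and $\|X_{S_0}^\top\xi\|^2\le Cn^2h$. Moreover, $\|\xi\|^2=\{1+o_P(1)\}n\bar w$ and $\|X_{S_0}^\top\xi\|^2=O_P(ns)$.*

*(b) Suppose that $nh+t\log p\le c_0n$, and let $y=X\Delta$ with $\Delta$ supported on $S_0\cup T$. Then $\|y\|^2\asymp n\|\Delta\|^2$. For all $J\subset[n]$,*

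$$\|y_J\|^2\le Cn^{-1}\{nh+t\log p+|J|\log(en/|J|)\}\|y\|^2, \tag{C.1}$$

$$\sum_{i\notin J}w_i(y_i^2\wedge|y_i|)\ge c\|y\|^2\quad\text{if }|J|\vee\|y\|^2\le c_0n. \tag{C.2}$$

*(c) If $s\ge\ell$, $|J|\ell\le c_0s$ and $|M|\le c_0s$, then $\|X_{J,S_0\setminus M}^\top z\|^2\ge cs\|z\|^2$ for all $z\in\mathbb R^J$.*

*(d) If $w_ih>1$, there is $y\in V_0$ with $y_i=1$ and $\|y\|_{-i}^2\le C/h$.*

*Proof.* Let $\Sigma_0$ be the covariance of $x_{1,S_0}$. Express $Z=X_{S_0}\Sigma_0^{-1/2}$ in an orthonormal basis whose first vector is parallel to $\Sigma_0^{1/2}\theta_0$. The last $s-1$ columns are standard normal and independent of $(\eta_0,Y)$. Hence

$$\|Z^\top\xi\|^2=O_P(n)+\|\xi\|^2\chi^2_{s-1}. \tag{C.3}$$

The rest of (a) follows from $w_i\le e^{|\eta_{0,i}|}$, Chebyshev's inequality and Chernoff's bound.

For $d\ge d'$, the singular values of a standard normal $d\times d'$ matrix lie in $\sqrt d\pm(\sqrt{d'}+x)$ with probability at least $1-2e^{-x^2/2}$. Union bounds over $T$, $J$ and $M$ give the norm equivalence, (C.1) and (c). For (C.2), add to $J$ the indices with $|y_i|>1$ or $w_i<c$. For small $c$, the enlarged set has size at most $3c_0n$. By (C.1), it carries at most half of $\|y\|^2$ when $c_0$ is small.

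In (d), necessarily $s=n^{1-o(1)}$. Let $z_l$ be the rows of $Z$ and $F=\sum_{l\ne i}w_lz_lz_l^\top$, which is independent of $z_i$. The least possible value of $\|y\|_{-i}^2$ is $1/(z_i^\top F^{-1}z_i)$. We have $\|F^{-1}\|\le C/n$ and $\mathrm{tr}\,F^{-1}\ge s^2/\mathrm{tr}\,F\ge cs/n$. Concentration of Gaussian quadratic forms gives $z_i^\top F^{-1}z_i\ge(cs-C\sqrt{s\ell})/n$ for all $i$, whp. ∎

By scaling, (C.2) gives $\sum_{i\notin J}w_iy_i^2\ge c\|y\|^2$ without a restriction on $\|y\|$. In particular,

$$y_i^2\le Ch\|y\|_{-l}^2\qquad(y\in V_0;\ i,l\in[n]). \tag{C.4}$$

Let $\Pi_0$ and $\Pi_T$ be the Euclidean projections on $V_0$ and $V_{S_0\cup T}\ominus V_0$. Let $\tilde X_j$ be the $j$th column of $X$ minus its conditional mean given $X_{S_0}$. These columns are independent of $(X_{S_0},Y)$.

**Lemma C.2.** *(a) Let $z\in\mathbb R^n$ be an auxiliary random vector whose law is determined by $(X_{S_0},Y)$. Whp, for all $T$ as in Lemma C.1(b),*

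$$\mathsf E\|\Pi_Tz\|^2\le Cn^{-1}t\log p\ \mathsf E\|z\|^2.$$

*(b) Let $X_{S_0}\Delta$ be a function of $(V_0,\eta_0,Y)$. The component of $\Sigma_0^{1/2}\Delta$ orthogonal to $\Sigma_0^{1/2}\theta_0$ has a rotation-invariant law. Whp, for all $j\in S_0$,*

$$|\Delta_j|\le C\|\Delta\|\big\{|\theta_{0,j}|/\|\theta_0\|+\sqrt{\log p/(nh)}\big\}.$$

*Proof.* For (a), Lemma C.1(b) gives $\|\Pi_Tz\|^2\le Cn^{-1}\sum_{j\in T}\{\tilde X_j^\top(I-\Pi_0)z\}^2$. The $\mathsf E$-average of each summand is a positive semidefinite Gaussian quadratic form with trace at most $C\mathsf E\|z\|^2$. It exceeds $C\log p\,\mathsf E\|z\|^2$ with probability at most $p^{-2}$.

For (b), rotate the rows of $Z$ by an orthogonal map fixing $\Sigma_0^{1/2}\theta_0$. This preserves the law of the data and leaves $(V_0,\eta_0,Y)$ unchanged, an argument used by Zhao et al. (2022). Concentration on the sphere finishes the proof, since $1\wedge(\log p/s)\le C\log p/(nh)$. ∎

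### C.2 Leaving out one observation

The next lemma adapts the leave-one-out method (El Karoui et al., 2013; Sur et al., 2019) so that it covers both minimizers and posterior draws.

Fix $i$. Let $G_l$ ($l\in[n]$) and $G_l^-$ ($l\ne i$) be $C^2$ functions with second derivatives in $[cw_l,Cw_l]$. For $\rho\in(0,1]$, let $u$ and $u^-$ have densities on $V_0$ proportional to

$$\exp\Big\{-\sum_lG_l(u_l)/\rho\Big\}\qquad\text{and}\qquad\exp\Big\{-\sum_{l\ne i}G_l^-(u_l)/\rho\Big\}.$$

For $\rho=0$, let them be the corresponding minimizers.

**Lemma C.3.** *On the event of Lemma C.1, suppose that $G_i'(0)^2\le C\ell(w_i+h^{-1})$ and $|\mathsf Eu_i^-|\le C\omega$. Then there is a coupling with*

$$\mathsf E\{(w_i+h^{-1})u_i^2+\|u-u^-\|_{-i}^2\}\le C(\ell+\mathcal E),\qquad\mathcal E=\mathsf E\sum_{l\ne i}w_l^{-1}\{(G_l-G_l^-)'(u_l)\}^2.$$

*Proof.* The case $\rho=0$ follows by a limit, so let $\rho>0$. Normalize $G_i(0)=0$. By (C.4) and concentration, $\mathsf E(u_i^-)^2\le Ch\ell$.

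Let $\mu^-$ be the law of $u^-$, and let $u^\circ$ have law proportional to $e^{-G_i(u_i)/\rho}\mu^-$. This law minimizes

$$\Phi(\nu)=\mathsf E_\nu G_i(u_i)+\rho\,\mathrm{KL}(\nu\|\mu^-).$$

We claim that the minimum is at most $C\ell$. If $w_ih\le1$, take $\nu=\mu^-$. Otherwise, take $y$ from Lemma C.1(d), and let $\nu$ be the law of $u^--\gamma u_i^-y$, where $1-\gamma=(w_ih)^{-1/2}$. Under $\nu$, the $i$th coordinate has second moment at most $C\ell/w_i$, so $\mathsf E_\nu G_i\le C\ell$. The map has Jacobian $1-\gamma$. Writing $G^-=\sum_{l\ne i}G_l^-$, Taylor's theorem gives

$$\rho\,\mathrm{KL}(\nu\|\mu^-)\le-\rho\log(1-\gamma)-\gamma\mathsf E\{u_i^-\partial_yG^-(u^-)\}+C\|y\|_{-i}^2\mathsf E(u_i^-)^2.$$

The middle expectation equals $\rho$, by integration by parts. The claim follows.

Use the $W_2$ inequality to couple $u^\circ$ and $u^-$. With (C.4) and $G_i(x)\ge cw_ix^2-|G_i'(0)x|$, the claim gives

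$$c\,\mathsf E\{(w_i+h^{-1})(u_i^\circ)^2+\|u^\circ-u^-\|_{-i}^2\}\le C\ell+|G_i'(0)|\,\mathsf E|u_i^\circ|.$$

Young's inequality bounds the left side by $C\ell$. The Fisher information bound on $W_2$ couples $u$ and $u^\circ$ with $\mathsf E\|u-u^\circ\|_w^2\le C\mathcal E$. Combine the two couplings, using $(w_i+h^{-1})y_i^2\le C\|y\|_w^2$ on $V_0$. ∎

Let $[x]$ denote $x$ clipped to $[-1,1]$. Let $H_\eta^\flat$ agree with $H_\eta$ on $[-1,1]$ and satisfy $(H^\flat_\eta)''(x)=H_\eta''([x])$. From now on, $u$ has density

$$(Z^\flat)^{-1}\exp\Big\{-\sum_iH^\flat_{\hat\eta_i}(u_i)\Big\}\quad\text{on }V_0.$$

Let $\hat h_i=\sup_{y\in V_0}y_i^2/\|y\|_{\hat w}^2$ and $\dot H_\eta=\partial_\eta H_\eta$. Define

$$v_i=\tfrac12b'''(\hat\eta_i)\hat h_i-\mathsf E\dot H_{\hat\eta_i}([u_i]).$$

The vector $v$ will act as the gradient of the Laplace error. Define $q=X_{S_0}\mathsf q\in V_0$ by requiring $(v_i-\hat w_iq_i)_i\perp V_0$.

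**Lemma C.4.** *Whp, $\hat\theta$ exists and the following hold uniformly in $i$ and $j$.*

*(a) $\|\hat\eta-\eta_0\|_\infty\le C\omega$, $\|\hat\theta-\theta_0\|^2=O_P(s/n)$, and $|\hat\theta_j-\theta_{0,j}|\le o_P(1)|\theta_{0,j}|+C\sqrt{\log p/n}$.*

*(b) $\mathsf Eu_i^2\le C\omega^2$ and $w_i\mathsf Eu_i^2\le C\ell$.*

*(c) $|v_i|\le C\omega^2w_i$, $\|\mathsf q\|\le Ch$ and $\|q\|_\infty\le C\omega$.*

*Proof.* A superscript minus denotes the same construction without observation $i$. In each application of Lemma C.3, the coefficient vector of $\mathsf Eu^-$ is independent of $x_i$. By a Gaussian tail bound, the hypothesis $|\mathsf Eu_i^-|\le C\omega$ therefore holds whp for all $i$, provided that these coefficient vectors have norm at most $C\sqrt h$. We check this norm bound each time.

(a) Take $\rho=0$ and $G_l=G_l^-$, with $G_l'(0)=-\xi_l$ and $G_l''(x)=b''(\eta_{0,l}+[x])$. The coefficient vector of the leave-one-out minimizer has norm at most

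$$Cn^{-1}\|X_{S_0}^\top\xi-\xi_ix_{i,S_0}\|\le C\sqrt h.$$

Lemma C.3 shows that the full minimizer has sup norm at most $C\omega$. The clipping is thus inactive, and the minimizer equals $\hat\eta-\eta_0$. The lemma also gives $\|\hat\eta-\hat\eta^-\|_{-i}^2\le C\ell$, and hence $\|\hat\eta^--\eta_0\|_\infty\le C\omega$ by (C.4).

Strong convexity gives $\|\hat\theta-\theta_0\|\le Cn^{-1}\|X_{S_0}^\top\xi\|$. The other claims follow from Lemmas C.1(a) and C.2(b), since $\|\theta_0\|^2\ge cs\log p/n$.

(b) Take $\rho=1$, $G_l=H^\flat_{\hat\eta_l}$ and $G_l^-=H^\flat_{\hat\eta_l^-}$. The mode is zero, so $\mathsf E\|u^-\|_{-i}^2\le Cs$, which gives the norm bound. Moreover,

$$|(G_l-G_l^-)'(x)|\le Cw_l|\hat\eta_l-\hat\eta_l^-||x|,$$

so $\mathcal E\le C\ell\max_l\mathsf Eu_l^2$. Lemma C.3 yields $\max_l\mathsf Eu_l^2\le C\omega^2(1+\max_l\mathsf Eu_l^2)$. For small $\omega$, this proves (b) and $\mathsf E\|u-u^-\|_{-i}^2\le C\ell$.

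The same argument applies to the potentials $\hat w_lx^2/2$, for which the coordinate variances are $\hat h_l\le Ch$. It gives $\sum_{l\ne i}w_l(\hat h_l-\hat h_l^-)^2\le C\ell$.

(c) On $|x|\vee|\eta-\eta_{0,l}|\le1$, the function $\dot H_\eta(x)$ is bounded by $Cw_lx^2$ and is $Cw_l$-Lipschitz in $(\eta,x)$. Since $\hat w_i\hat h_i\le1$, it follows that

$$|v_i|\le C(\omega^2w_i\wedge\ell),\qquad\sum_{l\ne i}(v_l-v_l^-)^2/w_l\le C\ell.$$

Let $\bar u=\mathsf Eu$ and $P=\sum w_l(\mathsf Eu_l^2)^2$. Put $\psi_l=(H^\flat_{\hat\eta_l})'(u_l)$. Integration by parts gives $\mathsf E\psi\perp V_0$, and $|\psi_l-\beta\hat w_lu_l|\le Cw_lu_l^2$. Taking the inner product with $\bar u$ shows that $\|\bar u\|_w^2\le CP$. Since $\mathsf Eu_l^2\le Ch+\bar u_l^2$ and $|\bar u_l|\le C\omega$, we get

$$P\le Cnh^2+C\omega^2P.$$

Therefore $\sum v_l^2/w_l\le Cnh^2$. This gives $\|\mathsf q\|\le Ch$ and $\|\mathsf q^-\|^2\le C(h^2+\ell/n)\le Ch$.

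Finally, apply Lemma C.3 with $\rho=0$ and $G_l(x)=\hat w_lx^2/2-v_lx$, whose minimizer is $q$. Here $\mathcal E\le C\ell(1+\|q\|_\infty^2)$. Thus $\|q\|_\infty^2\le C\omega^2(1+\|q\|_\infty^2)$, which proves (c). ∎

## Appendix D. Proof of Theorem 5.1

Let $\epsilon$ be small, and choose $c_*$ small enough that $\omega\le\epsilon^2$. Work on the events of Appendix C. Fix $S\ne S_0$, and put

$$\delta=\hat\eta_S-\hat\eta,\quad w'=b''(\hat\eta_S),\quad d_i=d_{\hat\eta_i}(\delta_i),\quad B=\{i:|\delta_i|>1\},\quad\mathcal N=D_S+k\log p.$$

It suffices to prove $R_S-R_{S_0}\le C\epsilon\mathcal N$ with $C$ independent of $\epsilon$. By (A.1), (C.2) and convexity,

$$|B|\le\|\delta\|^2\le CD_S,\qquad\sum_{i\in B}w_i|\delta_i|\le CD_S. \tag{D.1}$$

**Step 1: determinants.** By (C.2) with $J=B$, the form with weights $w'$ is bounded below by $c$ on $V_{S^+}$. A Schur complement and Fischer's inequality give

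$$\det\nolimits_{V_S}(w')\le C^m\det\nolimits_{V_{S^+}}(w')\le C^m\det\nolimits_{V_0}(w')\det\nolimits_{V_{S^+}\ominus V_0}(w').$$

By (A.1) and (A.2), $w_i'\le C(w_i+d_i)$. The arithmetic–geometric mean inequality bounds the last determinant by $(Cw_*+CD_S/t)^t\le(Cw_*/\epsilon)^te^{\epsilon D_S}$. Since $\log w_*=o(\log p)$,

$$\log\det\nolimits_{V_S}(w')\le\log\det\nolimits_{V_0}(w')+\epsilon\mathcal N. \tag{D.2}$$

Concavity of $\log\det$ and (A.2) also give

$$\log\det\nolimits_{V_0}(w')-\log\det\nolimits_{V_0}(\hat w)\le\sum_i(w_i'-\hat w_i)\hat h_i\le\sum_ib'''(\hat\eta_i)\hat h_i\delta_i+ChD_S. \tag{D.3}$$

**Step 2: distant models.** By (C.2), $\sum_iH_{\hat\eta_{S,i}}(y_i)\ge c\|y\|^2$ for $y\in V_S$ with $\|y\|^2\le c_0n$. By (A.4), the ball $\mathcal K=\{y\in V_S:\|y\|^2\le C|S|\}$ carries at least half of $Z_S$, and $\log Z_S\le C|S|$.

The trace bounds $\log\det_{V_0}(w')$ by $Ch\sum w_i'\le Cnh$. Lemma B.2 gives $R_{S_0}\ge-Cs$. Hence, by (A.3) and (D.2),

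$$R_S-R_{S_0}\le Cnh+C\epsilon\mathcal N.$$

This settles the case $\epsilon\mathcal N\ge nh$.

From now on, assume $\mathcal N<nh/\epsilon$. By (C.1) and (D.1),

$$|B|\le\|\delta_B\|^2\le C(nh/\epsilon+|B|\ell)h/\epsilon.$$

Since $h\ell\le\epsilon^4$, this and a second use of (C.1) give

$$|B|\le Cnh^2/\epsilon^2,\qquad\|y_B\|^2\le C(h/\epsilon)\|y\|^2\quad(y\in V_{S^+}). \tag{D.4}$$

**Step 3: integrals.** Apply (A.5) on $V_{S^+}$ with

$$U(u+z)=\sum_iH^\flat_{\hat\eta_i}(u_i)+\tfrac12\|z\|^2,\qquad\tilde U(u'+z')=\sum_iH_{\hat\eta_{S,i}}(u_i')+\tfrac{w_*}2\|z'\|^2.$$

Here $u\in V_0$, $z\perp V_0$, $u'\in V_S$ and $z'\perp V_S$. We set $\tilde U=\infty$ when $u'\notin\mathcal K$. Let $y=u'-u$, let $\psi$ be as in Lemma C.4, and put

$$\Gamma_i=H^\flat_{\hat\eta_i}(u_i)+\psi_iy_i-H_{\hat\eta_i+\delta_i}(u_i+y_i).$$

Since $\nabla U=\Pi_0\psi+z$, the integrand in (A.5) is at most

$$\sum_i\Gamma_i+(z-\Pi_T\psi)^\top y+\big\{(\Pi_0\psi+z)^\top z'-\tfrac{w_*}2\|z'\|^2\big\}.$$

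Integration by parts bounds the second moment matrix of $\Pi_0\psi$ by $Cw_*I$. As $z'$ lies in a fixed subspace of dimension $m$, the term in braces has mean at most $Ck$. Also, $\mathsf E\|\psi\|^2\le C\omega^2n$, so Lemma C.2(a) gives $\mathsf E\|\Pi_T\psi\|^2\le C\omega^2t\log p$. The Gaussian normalizing constants contribute $O(k\log(2w_*))$. Thus, for any fixed $c'>0$,

$$\log(Z_S/Z^\flat)\le\mathsf E\Big(\sum_i\Gamma_i+c'\|y\|^2\Big)+C_{c'}\epsilon\mathcal N. \tag{D.5}$$

Let $\Omega=\{\|u\|_\infty\le C\omega\}$. By Lemma C.4(b), (C.4) and concentration, $\Omega^c$ has probability at most $n^{-20}$ for suitable $C$. In particular, $Z_{S_0}\ge Z^\flat/2$.

On $\Omega$, we claim that

$$\Gamma_i+\delta_i\dot H_{\hat\eta_i}(u_i)\le C\omega^2d_i+\begin{cases}-cw_i(y_i^2\wedge|y_i|),&i\notin B,\\ Cw_i|u_iy_i|,&i\in B.\end{cases} \tag{D.6}$$

For $i\in B$, drop the nonnegative term $H_{\hat\eta_i+\delta_i}$ and use $w_i\le w_i|\delta_i|\le Cd_i$. For $i\notin B$, omit the index and write $\eta=\hat\eta_i$. By (2.1) and (A.1),

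$$|H_\eta(u)-H_{\eta+\delta}(u)+\delta\dot H_\eta(u)|\le Cwu^2\delta^2,\qquad|H_\eta'(u)-H'_{\eta+\delta}(u)|\le Cw|u\delta|,$$

$$H_{\eta+\delta}(u+y)-H_{\eta+\delta}(u)-H'_{\eta+\delta}(u)y\ge cw(y^2\wedge|y|).$$

Because $|u\delta|\le C\omega$ is small, $C|u\delta y|\le\frac c2(y^2\wedge|y|)+C'u^2\delta^2$. This proves (D.6).

On $\Omega$ we have $\|y\|^2\le c_0n$. By (C.2), the negative terms in (D.6) therefore sum to at most $-c\|y\|^2$. Take $c'=c/2$. By (D.4),

$$C\sum_{i\in B}w_i|u_iy_i|\le c'\|y\|^2+C(h/\epsilon)\sum_{i\in B}w_i^2u_i^2.$$

By Lemma C.4(b) and (D.1), the last term has mean at most $C\omega^2D_S/\epsilon$.

On $\Omega^c$, use the crude bound $\sum_i\{\Gamma_i+\delta_i\dot H_{\hat\eta_i}([u_i])\}+c'\|y\|^2\le n^3(1+\|u\|^2)$. Its contribution is $o(1)$ by Cauchy–Schwarz. Hence (D.5) gives

$$\log(Z_S/Z_{S_0})\le-\sum_i\delta_i\mathsf E\dot H_{\hat\eta_i}([u_i])+C\epsilon\mathcal N.$$

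Together with (A.3), (D.2) and (D.3), this yields

$$R_S-R_{S_0}\le v^\top\delta+C\epsilon\mathcal N. \tag{D.7}$$

**Step 4: the linear term.** The vector $(v_i-\hat w_iq_i)_i$ is orthogonal to $V_0$, is determined by $(X_{S_0},Y)$, and has squared norm at most $C\omega^2n$. By Lemma C.2(a), its inner product with $\delta$ is at most $C\omega\mathcal N$. Let $g=b'(\hat\eta_S)-b'(\hat\eta)$. By (A.2) and $\|q\|_\infty\le C\omega$,

$$v^\top\delta\le q^\top g+C\omega\mathcal N.$$

The score equations of the two models give $X_{S_0\setminus M}^\top g=0$. Hence $q^\top g=\mathsf q_M^\top X_M^\top g$, and we bound the two factors.

By (D.1), $\|\hat\theta_M\|^2\le CD_S/n$, where $\hat\theta_M$ denotes the subvector of the oracle MLE. Lemma C.4(a) then gives $\|\theta_{0,M}\|^2\le C\mathcal N/n$. Since $\|\theta_0\|^2\ge ch$, Lemma C.2(b) applied to $q$ yields

$$\|\mathsf q_M\|^2\le Ch^2\mathcal N/(nh)=Ch\mathcal N/n.$$

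Next let $J=B\cup\{i:w_i>h^{-1/2}\}$. By (D.4) and Lemma C.1(a), $|J|\le Cnh^2/\epsilon^2$. Also $\|g_{J^c}\|^2\le Ch^{-1/2}D_S$.

If $s<\ell$, then $J$ is empty for large $n$. If $s\ge\ell$, then $|J|\ell\le c_0s$ and $m\le2s/(\epsilon\log p)\le c_0s$. In that case Lemma C.1(c) gives

$$\sqrt s\,\|g_J\|\le C\|X_{J,S_0\setminus M}^\top g_J\|=C\|X_{J^c,S_0\setminus M}^\top g_{J^c}\|\le C\sqrt n\,\|g_{J^c}\|.$$

In both cases, (C.1) implies

$$\|X_M^\top g\|\le C\sqrt s\,\|g_J\|+C\sqrt n\,\|g_{J^c}\|\le C(nh^{-1/2}D_S)^{1/2}.$$

Thus $q^\top g\le Ch^{1/4}\mathcal N\le C\epsilon\mathcal N$. Substituting in (D.7) completes the proof. ∎

## Appendix E. Proofs of Theorems 5.2–5.4

We first remove large models by bounding a Shtarkov sum. Chardon et al. (2026) use hyperplane counting for this sum in logistic regression. The cruder version below also covers counts.

**Lemma E.1.** *Assume (G) and (P1), and fix $c_1>0$. Whp,*

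$$\sum_{|S|>c_1n/\log p}\pi_n(S)\mathcal M(S)\le f_n(0)\,e^{\alpha L(\theta_0)-ac_1n/2}.$$

*Proof.* Whp, $\max Y_i\le y_n=e^{C\sqrt\ell}$. For each integer $y$, the mass function $p_\eta(y)$ is unimodal in $\eta$, so its total variation is at most 2. Hence $\mathbb R$ splits into $N_1=\lceil2(y_n+1)\log p\rceil$ intervals $I$ with

$$\sum_{y\le y_n}\sup_{\eta\in I}p_\eta(y)\le1+1/\log p.$$

Let $|S|=j$. By Sauer's lemma, the vectors in $V_S$ meet at most $(enN_1/j)^j$ products of these intervals. Therefore, uniformly over $j>c_1n/\log p$,

$$\mathbb E\Big[\sup_{\mathrm{supp}\,\theta\subset S}e^{L(\theta)-L(\theta_0)};\ \max Y_i\le y_n\ \Big|\ X\Big]\le(enN_1/j)^je^{n/\log p}=p^{o(j)}.$$

Now use $\mathcal M(S)\le e^{\alpha L(\hat\theta_S)}$, $e^{\alpha x}\le1+e^x$, $f_n(j)\le f_n(0)p^{-aj}$ and Markov's inequality. ∎

**Proof of Theorem 5.2.** Fix a small $\epsilon$, then $K_0$ from Lemma A.1, then a small $c_1$, and finally a large $K$. Recall that $s\log p\le\Lambda^2n/K^2$.

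Since $R_{S_0}\ge-Cs$, we have $\pi_n(S_0)\mathcal M(S_0)\ge f_n(0)e^{\alpha L(\theta_0)}p^{-Cs}$. By Lemma E.1, it suffices to verify Lemma A.1 for the models with $|S|\le s_{\max}\wedge c_1n/\log p$. Condition 3 is Theorem 5.1.

Let $\mathcal I=\mathbb E(w_1x_1x_1^\top)\succeq cI$. We claim that, for $\Delta$ as in condition 2,

$$\|X\Delta\|_w^2\ge(1-\epsilon)n\Delta^\top\mathcal I\Delta,\qquad D(X\Delta)\ge(1-\epsilon)n\Delta^\top\mathcal I\Delta/2. \tag{E.1}$$

Truncate the weights at a large constant $W$, which changes $\mathcal I$ arbitrarily little. The vectors $\sqrt{w_i\wedge W}\,x_i$ are sub-Gaussian. Covariance concentration and a union bound over supports prove the first inequality for the truncated weights, with any prescribed accuracy.

For the second, put $y=X\Delta$. By (C.2) and convexity, $\|y\|^2\le CK_0c_1n$. By (C.1), the indices with $|y_i|>\epsilon/4$ carry an arbitrarily small fraction of $\|y\|^2$ when $c_1$ is small. At the other indices, $d_{\hat\eta_i}(y_i)\ge e^{-\epsilon/4-C\omega}(w_i\wedge W)y_i^2/2$. This proves (E.1).

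Let $\tilde\Sigma_T$ be the row covariance of $\tilde X_T$, and put

$$\chi_T=\|\tilde\Sigma_T^{-1/2}\tilde X_T^\top\hat\xi\|/\|\hat\xi\|.$$

Given $(X_{S_0},Y)$, its square is chi-squared with $t$ degrees of freedom, so Lemma A.2 applies. By Lemmas C.1(a) and C.4(a), $\|\hat\xi\|\le(1+\epsilon)\sqrt{n\bar w}$. Since $\hat\xi\perp V_0$,

$$\hat\xi^\top X\Delta\le(1+\epsilon)\chi_T(n\bar w\Delta_T^\top\tilde\Sigma_T\Delta_T)^{1/2}\le(1+\epsilon)\chi_T(n\Delta^\top\mathcal I\Delta)^{1/2}. \tag{E.2}$$

Completing the square gives condition 2, with $G_T$ from Lemma A.2 and $\gamma_j=c\epsilon n$. By Lemma C.4(a), $|\hat\theta_j|\ge\vartheta/2$ on $S_0$. Thus $Q\to0$ for large $K$. ∎

**Proof of Theorem 5.3.** After enlarging $\Lambda$, Theorem 5.1 applies. Since $s\log p=o(n)$, the preceding proof carries over, apart from the choice of $\gamma_j$ and the bound on $Q$. Take $\epsilon$ small relative to $\epsilon_0$.

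*Choice of $\gamma_j$.* The matrix $\mathcal I$ equals $\bar wI$ on $\theta_0^\perp$. Along $\theta_0$, Gaussian integration by parts gives the eigenvalue

$$\bar w+\|\theta_0\|^2\,\mathbb Eb''''(\eta_{0,1}). \tag{E.3}$$

Hence $\mathcal I^{-1}\preceq\bar w^{-1}I+C\theta_0\theta_0^\top$.

For a large constant $K_1$, let $S_1=\{j\in S_0:n\theta_{0,j}^2\le K_1\log p\}$. Then $\|\theta_{0,S_1}\|\to0$, so

$$\Delta_{S_0}^\top\mathcal I_{S_0,S_0}\Delta_{S_0}\ge\{1-o(1)\}\bar w\|\Delta_{S_1}\|^2.$$

There is no cross block in $\mathcal I$ between $S_0$ and its complement. By (E.1) and the first inequality in (E.2), condition 2 holds with $\gamma_j=(1-4\epsilon)n\bar w/2$ on $S_1$ and $\gamma_j=c\epsilon n$ elsewhere. For large $K_1$, the indices outside $S_1$ contribute $o(1)$ to $Q$.

*The oracle coefficients.* Write $\hat\Delta=\hat\theta-\theta_0=o_P(1)\theta_0+\Delta^\perp$, with $\Delta^\perp\perp\theta_0$. Suppose first that $s\ge\sqrt{\log p}$. The score equation and the first bound in (E.1), which now holds with any accuracy, give

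$$\{1-o_P(1)\}n\hat\Delta^\top\mathcal I\hat\Delta\le\xi^\top X\hat\Delta.$$

As in (C.3), $\|\mathcal I_{S_0,S_0}^{-1/2}X_{S_0}^\top\xi\|^2=\{1+o_P(1)\}ns$. Hence $n\bar w\|\Delta^\perp\|^2\le\{1+o_P(1)\}s$.

By Lemma C.2(b), the direction of $\Delta^\perp$ can be realized as that of the projection of $g\sim\mathcal N(0,I_s)$ on $\theta_0^\perp$. Uniformly in $j$, it follows that

$$\sqrt{n\bar w}\,|\hat\theta_j|\ge\{1-o_P(1)\}\sqrt{n\bar w}\,\vartheta-|g_j|-o_P(\sqrt{\log p}).$$

If $s<\sqrt{\log p}$, the same bound follows from $\|\hat\Delta\|^2=O_P(s/n)$.

*The bound on $Q$.* Put

$$x=\sqrt{2\log s}+(\log p)^{1/4},\qquad y=(1+\epsilon_0/2)\alpha^{-1}\sqrt{2(1+\kappa')\log p}.$$

Whp, $|g_j|\le x$ and $\sqrt{n\bar w}\,|\hat\theta_j|\ge y+x-|g_j|$ for all $j\in S_0$. For small $\epsilon$, we have $\alpha(1-4\epsilon)y\ge x$. Thus, on $S_1$,

$$\alpha\gamma_j\hat\theta_j^2\ge(1+\kappa'+\epsilon)\log p+x(x-|g_j|).$$

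Finally, $\mathbb E\sum_je^{-x(x-|g_j|)}\le2se^{-x^2/2}\to0$. Therefore $Q\to0$ in probability. ∎

**Proof of Theorem 5.4.** Consider the vectors whose first entry is $\{r^2-(s-1)\vartheta^2\}^{1/2}$ and whose other $s-1$ nonzero entries equal $\vartheta$. Under the uniform prior on this set, maximum likelihood minimizes the error probability. It therefore suffices to find, whp, a swap of two coordinates that strictly increases the likelihood.

Let $u=\theta_0/r$ and $z=Xu$. Write $X=zu^\top+G(I-uu^\top)$, where $G$ is standard normal and independent of $(z,Y)$. Let $\xi^\flat$ be $\xi$ with entries exceeding $(n/\log p)^{1/4}$ in absolute value set to zero. Put $\nu=\xi^\flat/\|\xi^\flat\|$. Then

$$\xi^\top\nu=\{1+o_P(1)\}\sqrt{n\bar w},\qquad\sqrt{\log p}\,\|\nu\|_\infty=o_P(1).$$

The vector $g=G^\top\nu$ is standard normal. We may write $G=G'+\nu(g-G'^\top\nu)^\top$, where $G'$ is standard normal and independent of $(g,z,Y)$.

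Let $j'$ maximize $g$ outside $S_0$, and let $j$ minimize it on $S_0\setminus\{1\}$. Put $f=(I-uu^\top)(e_{j'}-e_j)$, where $e_j$ is the $j$th basis vector. Swapping $j$ and $j'$ changes the linear predictor by $\delta=\vartheta(\Gamma+\sigma\nu)$, where

$$\Gamma=G'f-(\vartheta/r)z,\qquad\sigma=(g-G'^\top\nu)^\top f=\sqrt{2\log p}+\sqrt{2\log s}+O_P(1).$$

Given $f$, the pairs $(\Gamma_i,z_i)$ are i.i.d. Gaussian. By (E.3), $\mathbb E(w_i\Gamma_i^2)=2\bar w+O(\vartheta^2)$. Since $\vartheta\to0$ and $\|\sigma\nu\|_\infty=o_P(1)$,

$$\sum_id_{\eta_{0,i}}(\delta_i)\le\tfrac12\sum_iw_i\delta_i^2e^{|\delta_i|}=\{1+o_P(1)\}n\bar w\vartheta^2.$$

Also $\xi^\top\Gamma=O_P(\sqrt n)$. With $\mu=\sqrt{n\bar w}\,\vartheta$, the change in log-likelihood is therefore at least

$$\mu\Big[\{1-o_P(1)\}\big(\sqrt{2\log p}+\sqrt{2\log s}\big)-\{1+o_P(1)\}\mu\Big].$$

By hypothesis, this is positive whp. ∎
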